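\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=2.3cm,top=3cm,right=2.3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\FD}{\mathcal{FD}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
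\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dimh}{dim_H}

\begin{document}

\title{Prescribing the tangent distributions of a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"aenm\"aki, Sahlsten and Shmerkin showed that each fractal distribution is generated by some measure. We determine all the possibilities for the set $\TD(\mu,x)$ of tangent distributions at typical points. If $K(x)$ is any compact connected set of fractal distributions depending in a Borel way on $x\in\R^d$, then $\TD(\mu,x)=K(x)$ almost everywhere for some $\mu$, and every measure of full dimension disintegrates into such measures. We also solve the problem for Hausdorff measures. In particular, each fractal distribution of dimension $s$ is generated by $\cH^s$ on a compact set. A single measure generates every fractal distribution, each on a set of the largest possible dimension. Finally, only flat distributions can be generated at every point of a support.
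\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

Magnifying a measure $\mu$ around a point $x$ produces a path of probability measures on the unit ball, called the scenery of $\mu$ at $x$. The accumulation points of its time averages are the \emph{tangent distributions}, and they form a set $\TD(\mu,x)$. Following Furstenberg \cite{Furstenberg}, statistics of this kind have been used to study projections \cite{HS12}, normal numbers \cite{HS15}, and conical densities and porosity \cite{KSS2}. The basic structure theorem is due to Hochman \cite{Hochman}, with a precursor by M\"orters and Preiss \cite{MP}. It says that at $\mu$ almost every point, all tangent distributions are invariant under scaling and, in a suitable sense, under moving the origin. Such distributions are called \emph{fractal distributions}, and they form a set $\FD$.

K\"aenm\"aki, Sahlsten and Shmerkin \cite{KSS} took up the inverse problem. They proved that $\FD$ is compact, and that for each $P\in\FD$ there is a measure with $\TD(\mu,x)=\{P\}$ almost everywhere. Such a measure is \emph{uniformly scaling} in the sense of Gavish \cite{Gavish}, and is said to \emph{generate} $P$. They also proved that a Baire generic measure has $\TD(\mu,x)=\FD$ almost everywhere. Tangent distributions have since been described for particular classes of measures, for instance self-conformal ones \cite{BKPW}. To our knowledge, however, the two extreme cases in \cite{KSS} have remained the only general realization theorems.

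Topological dynamics suggests what might lie between them. For maps with specification, Sigmund \cite{Sigmund} showed that every compact connected set of invariant measures is the accumulation set of the empirical measures of some orbit. The size of the set of such orbits was found by Colebrook \cite{Colebrook} for digit expansions, and by Pfister and Sullivan \cite{PS} in greater generality. For the scenery flow a single orbit is not enough, since the sceneries of one measure at almost all of its points must be controlled together.

\subsection{Summary of main results}

We give the results here in brief form, and restate them precisely in the sections where they are proved. A \emph{continuum} is a nonempty compact connected set. It follows easily from Hochman's theorem that $\TD(\mu,x)$ is almost everywhere a continuum in $\FD$, and that it is a Borel function of $x$. Our first theorem says that there are no other restrictions.

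\begin{theorem}\label{thm:A}
Let $K(x)\subset\FD$ be a continuum depending in a Borel way on $x\in\R^d$. Then there is a measure $\mu$ with $\TD(\mu,x)=K(x)$ for $\mu$ almost every $x$. Moreover, every probability measure of dimension $d$ has a measurable partition whose conditional measures have this property.
\end{theorem}

The case $K(x)\equiv\{P\}$ of the first assertion is \cite[Theorem 1.3]{KSS}, which we use in the proof. The second assertion is new already in that case. It shows, for example, that every set of positive Lebesgue measure carries a measure generating $P$. The assumption that the dimension is $d$ is also necessary if all $K$ are to be allowed.

In geometric measure theory one often needs an example to be a set rather than a measure. Each fractal distribution $P$ has a dimension $\dim P\in[0,d]$, and we write $\dim K=\min_{P\in K}\dim P$. This number turns out to be the only obstruction.

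\begin{theorem}\label{thm:B}
Every fractal distribution of dimension $s$ is generated by $\cH^s|_E$ for some compact set $E$ with $0<\cH^s(E)<\infty$. More generally, if $0<s<d$ and $\dim K(x)=s$ for all $x$, then the measure in the first assertion of Theorem \ref{thm:A} can be taken to be of this form. The condition on $\dim K(x)$ is necessary at almost every point of $E$.
\end{theorem}

For instance, a biased Bernoulli measure of dimension $s$ on $[0,1]$ is singular to $\cH^s$, by the law of the iterated logarithm. Nevertheless it has the same tangent distributions as $\cH^s$ on some compact set.

We can also realize all continua with one measure.

\begin{theorem}\label{thm:C}
There is a measure $\mu$ such that $\dimh\{x:\TD(\mu,x)=K\}=\dim K$ for every continuum $K\subset\FD$, and for no measure is this dimension larger. Furthermore, every random continuum in $\FD$ has the law of $\TD(\nu,x)$ for some probability measure $\nu$, where $x$ is drawn from $\nu$.
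\end{theorem}

It remains to ask whether ``almost every point'' can be improved to ``every point of the support''. Call a distribution \emph{flat} if it is the one generated by Lebesgue measure on a linear subspace.

\begin{theorem}\label{thm:D}
If $\TD(\mu,x)$ is the same set for every $x\in\spt\mu$, then it consists of a single flat distribution.
\end{theorem}

As in \cite{KSS} and \cite[Section 8]{Hochman}, our measures are built by splicing, that is, by following different rules on consecutive blocks of scales. The difference is that we do not copy the masses of a model measure. We show that it suffices to control which cubes are charged, and to bound their masses up to a subexponential factor. This leaves enough freedom to fit the construction to a given measure, or to a Hausdorff measure. The underlying principle is that small relative entropy forces two sceneries to agree at most scales. It appears in the work of B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a and Wu \cite[Proposition 3.4]{BKPW}, in an averaged form for mixtures of measures. We prove the pointwise version that we need.

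Section \ref{sec:background} contains the definitions and the results that we quote, and Section \ref{sec:splicing} develops the splicing method. Theorems \ref{thm:A}--\ref{thm:D} are proved in Sections \ref{sec:fields}--\ref{sec:everywhere}, in this order.

\section{Scenery flow and fractal distributions}\label{sec:background}

\begin{notation*}
We write $|x|$ for the maximum norm on $\R^d$ and $B(x,r)$ for its closed balls, and put $B_1=B(0,1)$. Logarithms are to base $2$. A \emph{measure} is a nonzero Radon measure on $\R^d$. We write $\dim\mu=s$ if the local dimension $\lim_{r\to0}\log\mu(B(x,r))/\log r$ equals $s$ for $\mu$ almost all $x$. For $n\ge0$, let $\cD_n$ be the family of dyadic cubes $2^{-n}(z+[0,1)^d)$, $z\in\Z^d$. These have \emph{level} $n$ and side length $|D|=2^{-n}$, and $D_n(x)$ is the one containing $x$.

For a signed measure $\alpha$ on a compact metric space $X$, let
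\[
\|\alpha\|=\sup\Big\{\int f\dd\alpha: f\text{ is $1$-Lipschitz and }|f|\le1\Big\}.
\]
This norm metrizes the weak topology on the compact space $\cP(X)$ of probability measures. We use it for $X=B_1$, $X=\cP(B_1)$ and $X=\T^d=\R^d/\Z^d$. Elements of $\cP(\cP(B_1))$ are called \emph{distributions}. Note that $\|\delta_\alpha-\delta_\beta\|\le\|\alpha-\beta\|\le2$ for $\alpha,\beta\in\cP(B_1)$.
\end{notation*}

\subsection{Tangent and fractal distributions}

\begin{definition}[Tangent distributions]
For a measure $\mu$, a point $x\in\spt\mu$ and $t\ge0$, $T>0$, let
\[
\mu_{x,t}(A)=\frac{\mu(x+2^{-t}A)}{\mu(B(x,2^{-t}))}\quad(A\subset B_1),\qquad
\la\mu\ra_{x,T}=\frac1T\int_0^T\delta_{\mu_{x,t}}\dd t.
\]
The set of accumulation points of $\la\mu\ra_{x,T}$ as $T\to\infty$ is $\TD(\mu,x)$. We say that $\mu$ \emph{generates} $P$ if $\TD(\mu,x)=\{P\}$ for $\mu$ almost all $x$.
\end{definition}

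Using $2^{-t}$ in place of the customary $e^{-t}$ does not change $\TD(\mu,x)$. We have
\begin{equation}\label{eq:slow}
\|\la\mu\ra_{x,T}-\la\mu\ra_{x,T'}\|\le2(T'-T)/T'\qquad(0<T\le T').
\end{equation}
Hence $\TD(\mu,x)$ can be computed along any sequence $T_k\uparrow\infty$ with $T_{k+1}/T_k\to1$.

\begin{definition}[Fractal distributions]
Let $\widehat P$ be a Borel probability measure on the set of measures $\theta$ with $0\in\spt\theta$ and $\theta(B_1)=1$. It is \emph{scale-invariant} if it is preserved by the maps $\theta\mapsto\theta(2^{-t}\,\cdot)/\theta(B(0,2^{-t}))$. It is \emph{quasi-Palm} if its Borel sets of full measure are exactly those that contain $\theta(z+\cdot)/\theta(B(z,1))$ for $\widehat P$ almost all $\theta$ and $\theta$ almost all $z$. If $\widehat P$ has both properties, its image $P$ under $\theta\mapsto\theta|_{B_1}$ is a \emph{fractal distribution}.
\end{definition}

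For a $k$-dimensional linear subspace $V$, where $0\le k\le d$, the \emph{flat} distribution $P_V\in\FD$ is the point mass at the normalization of $\cH^k|_{V\cap B_1}$. The following theorem lists all that we use from the existing theory.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item For every measure $\mu$, we have $\TD(\mu,x)\subset\FD$ for $\mu$ almost all $x$.
\item The set $\FD$ is compact and convex, and each of its elements is generated by some measure.
\item If $P\in\FD$, then $P$ almost every $\theta$ generates a fractal distribution $P_\theta$, its ergodic component, and $P=\int P_\theta\dd P(\theta)$.
\item For $P\in\FD$, the number
\begin{equation}\label{eq:dim}
\dim P=\int\frac{\log\theta(B(0,r))}{\log r}\dd P(\theta)
\end{equation}
does not depend on $r\in(0,1)$, lies in $[0,d]$, and is a continuous function of $P$.
\item For every measure $\mu$ and $\mu$ almost all $x$, the lower and upper local dimensions of $\mu$ at $x$ are the minimum and the maximum of $\dim P$ over $P\in\TD(\mu,x)$.
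\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is \cite[Theorem 1.7]{Hochman}, part (2) is contained in \cite[Theorems 1.1--1.3]{KSS}, and part (3) is \cite[Theorems 1.3 and 1.6]{Hochman}. For (4), see \cite[Lemma 1.18]{Hochman} and \cite[Lemma 3.20]{KSS2}. For (5), see \cite[Proposition 1.19]{Hochman} and \cite[Theorem 3.21]{KSS2}.
\end{proof}

Let $\cK$ be the space of continua in $\FD$ with the Hausdorff metric. Recall that $\dim K=\min_{P\in K}\dim P$.

\begin{lemma}\label{lem:necessary}
For every measure $\mu$, the map $x\mapsto\TD(\mu,x)$ is Borel on $\spt\mu$, and $\TD(\mu,x)\in\cK$ for $\mu$ almost all $x$.
\end{lemma}

\begin{proof}
By \eqref{eq:slow}, the closure of $\{\la\mu\ra_{x,T}:T\ge n\}$ is a continuum. Thus $\TD(\mu,x)$ is a decreasing intersection of continua, and so a continuum. Theorem \ref{thm:known}(1) now gives the second claim. For each distribution $P$, the function $\dist(P,\TD(\mu,x))=\liminf_n\|\la\mu\ra_{x,n}-P\|$ is Borel in $x$. This gives the first claim, since the functions $\dist(P,\cdot)$ generate the Borel $\sigma$-algebra of the space of nonempty compact sets.
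\end{proof}

\subsection{Normal points}

Let $e_L(x)=\frac1L\sum_{n<L}\delta_{2^nx\bmod1}\in\cP(\T^d)$. A point $x$ is \emph{normal} if $e_L(x)$ converges to Haar measure. Lebesgue almost every point is normal. Hence, by Fubini's theorem, \emph{every measure has a translate which is carried by normal points}.

A normal point $x$ lies on the boundary of no dyadic cube, and for every $a\ge1$,
\begin{equation}\label{eq:normal}
\{n:B(x,2^{-n-a})\not\subset D_n(x)\}\quad\text{has upper density at most }2d\,2^{-a}.
\end{equation}
It follows that $B(x,2^{-n-o(n)})\subset D_n(x)\subset B(x,2^{-n})$. Indeed, if $B(x,2^{-(1+\eps)n})\not\subset D_n(x)$, then all integers in $[n,(1+\eps)n-a]$ belong to the set in \eqref{eq:normal}, and for large $a$ this can happen for only finitely many $n$. Therefore, \emph{at a normal point the local dimensions of any measure can be computed with dyadic cubes}.

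\section{Domination and splicing}\label{sec:splicing}

\subsection{Dominated measures}

We first show that a subexponential change in the masses of cubes does not affect the statistics of the scenery.

\begin{definition}[Domination]
A \emph{weight} is a function $w$ from dyadic cubes to $[0,\infty)$ whose sum over the $2^d$ children of any cube $D$ is at most $w(D)$. It \emph{dominates} a measure $\mu$ if
\[
\liminf_{n\to\infty}\frac1n\log\frac{w(D_n(x))}{\mu(D_n(x))}\ge0\quad\text{for $\mu$ almost all }x.
\]
\end{definition}

\begin{proposition}\label{prop:domination}
Let $\mu$ be a finite measure which is carried by normal points and dominated by a weight $w$. Then $\mu$ almost every $x$ has the following property. Let $\beta_n$ be measures and $y_n\in\spt\beta_n$. Suppose that for every $m$ there is a set of $n$ of density one for which
\begin{equation}\label{eq:model}
\begin{gathered}
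|y_n-x|\le2^{-n-m},\text{ and $\beta_n$ is a positive multiple of $w$}\\
\text{on the dyadic subcubes of $D_{n-m}(x)$ of level at most $n+m$.}
\end{gathered}
\end{equation}
Then
\begin{equation}\label{eq:asymptotic}
\lim_{N\to\infty}\frac1N\sum_{n<N}\int_n^{n+1}\|\mu_{x,t}-(\beta_n)_{y_n,t}\|\dd t=0.
\end{equation}
\end{proposition}

Every measure is a weight. Taking $w=\beta_n=\eta$ and $y_n=x$, we obtain the following.

\begin{corollary}\label{cor:domination}
If a finite measure $\mu$ is carried by normal points and dominated by a measure $\eta$, then $\TD(\mu,x)=\TD(\eta,x)$ for $\mu$ almost all $x$.
\end{corollary}

The proposition rests on two lemmas. For $m\ge1$, let
\[
\Delta_{n,m}(x)=\sum_{D\in\cD_{n+m},\ D\subset D_n(x)}\Big|\frac{\mu(D)}{\mu(D_n(x))}-\frac{w(D)}{w(D_n(x))}\Big|,
\]
with the value $0$ if a denominator vanishes.

\begin{lemma}\label{lem:hellinger}
If $w$ dominates $\mu$, then $\frac1N\sum_{n<N}\Delta_{n,m}(x)^2\to0$ for every $m$ and $\mu$ almost all $x$.
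\end{lemma}

\begin{proof}
Let $p$ be a probability vector and $q$ a nonnegative vector with sum at most $1$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum|p_i-q_i|\Big)^2\le4\sum(\sqrt{p_i}-\sqrt{q_i})^2\le8\Big(1-\sum\sqrt{p_iq_i}\Big).
\]
Thus $\sum\sqrt{p_iq_i}\le\exp(-\frac18(\sum|p_i-q_i|)^2)$. Fix $0\le j<m$. The last inequality shows that
\[
Z_k(x)=\Big(\frac{w(D_{j+km}(x))}{\mu(D_{j+km}(x))}\Big)^{1/2}\exp\Big(\frac18\sum_{l<k}\Delta_{j+lm,m}(x)^2\Big)
\]
is a nonnegative supermartingale for $\mu$ on each cube of level $j$. Hence $\sup_kZ_k(x)<\infty$ almost everywhere. By domination, $\sum_{l<k}\Delta_{j+lm,m}(x)^2=o(k)$. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $\alpha,\beta$ be measures, $x\in\spt\alpha$, $y\in\spt\beta$, $r=2^{-t}$ and $0<\rho\le1/4$. If $|x-y|\le\rho r$ and $2^{-N}\le\rho r$, then $\|\alpha_{x,t}-\beta_{y,t}\|\le4(\rho+a+b)$, where
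\[
a=\frac{\alpha\big(B(x,(1+2\rho)r)\setminus B(x,(1-2\rho)r)\big)}{\alpha(B(x,r))},\qquad
b=\sum_{D\in\cD_N,\ D\subset B(x,2r)}\frac{|\alpha(D)-\beta(D)|}{\alpha(B(x,r))}.
\]
\end{lemma}

\begin{proof}
Multiplying both measures by the same constant, we may assume that $\alpha(B(x,r))=1$. For a $1$-Lipschitz function $f$ on $B_1$ with $|f|\le1$, put
\[
F(f)=\int_{B(x,r)}f\Big(\frac{z-x}r\Big)\dd\alpha(z),\qquad G(f)=\int_{B(y,r)}f\Big(\frac{z-y}r\Big)\dd\beta(z).
\]
A cube $D\in\cD_N$ contained in both balls contributes at most $2\rho\,\alpha(D)+|\alpha(D)-\beta(D)|$ to $|F(f)-G(f)|$. Any other cube meeting one of the balls lies in the annulus which defines $a$, and contributes at most $2\alpha(D)+|\alpha(D)-\beta(D)|$. Hence $|F(f)-G(f)|\le2\rho+2a+b$. The case $f=1$ gives the same bound for $|1-G(1)|$. Since $|G(f)-G(f)/G(1)|\le|G(1)-1|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:domination}]
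We may assume that $\mu$ is a probability measure. Fix a normal point $x\in\spt\mu$ at which $w(D_n(x))>0$ for all $n$, the conclusion of Lemma \ref{lem:hellinger} holds for all $m$, and the upper local dimension of $\mu$ is at most $d$. Almost every point qualifies. Fix $m\ge3$, put $\rho=2^{1-m}$, and call $n\ge m$ \emph{good} if
\begin{enumerate}
\item[(i)] $B(x,2^{1-n})\subset D_{n-m}(x)$,
\item[(ii)] $\mu(D_{n+1}(x))\ge2^{-m^2}\mu(D_{n-m}(x))$,
\item[(iii)] \eqref{eq:model} holds and $\Delta_{n-m,2m}(x)\le2^{-m^2}/m$.
\end{enumerate}
By \eqref{eq:normal}, condition (i) fails with upper density at most $4d\,2^{-m}$. Condition (iii) fails with density zero. For large $N$,
\[
\sum_{m\le n<N}\log\frac{\mu(D_{n-m}(x))}{\mu(D_{n+1}(x))}\le-(m+1)\log\mu(D_N(x))\le(m+1)(d+1)N,
\]
so (ii) fails with upper density at most $(m+1)(d+1)/m^2$.

Let $n$ be good and $n\le t<n+1$. Apply Lemma \ref{lem:comparison} at level $n+m$, with $y=y_n$, to the measures $\mu$ and $\beta_n$, each normalized to give mass $1$ to $D_{n-m}(x)$. Since $D_{n+1}(x)\subset B(x,2^{-t})$, conditions (i)--(iii) give $b\le1/m$. As the distance never exceeds $2$, we obtain
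\[
\|\mu_{x,t}-(\beta_n)_{y_n,t}\|\le4\rho+4/m+4\min\{1,a(t)\},
\]
where $a(t)$ is the annulus term of the lemma.

To estimate this term, let $g(t)=-\log\mu(B(x,2^{-t}))$, which is nonnegative and nondecreasing. We have $2^{-4\rho}\le1-2\rho$ and $1+2\rho\le2^{4\rho}$, so $a(t)\le2^{g(t+4\rho)-g(t-4\rho)}-1$. Since $\min\{1,2^u-1\}\le u$ for $u\ge0$, it follows for large $N$ that
\[
\int_0^N\min\{1,a(t)\}\dd t\le\int_0^N\big(g(t+4\rho)-g(t-4\rho)\big)\dd t\le8\rho\,g(N+1)\le8\rho(d+1)N.
\]
Altogether, the upper limit of the averages in \eqref{eq:asymptotic} is $O_d(1/m)$. Let $m\to\infty$.
\end{proof}

As a first application, we record a characterization of flat distributions.

\begin{lemma}\label{lem:flat}
Let $P\in\FD$ and let $V$ be a $k$-dimensional linear subspace. If $P$ almost every measure is supported on $V$ and $\dim P\ge k$, then $P=P_V$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known}(3)--(5), we have $\dim P=\int\dim P_\theta\dd P(\theta)$, and $\dim P_\theta=\dim\theta\le k$ almost surely. Hence $\dim\theta=k$ almost surely. Translate such a $\theta$ and $\cH^k|_V$ by the same vector, so that the former is carried by normal points. It is then dominated by the latter. By Corollary \ref{cor:domination}, $P_\theta=P_V$.
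\end{proof}

\subsection{Patterns}

The building blocks of our constructions are finite families of cubes.

\begin{definition}[Patterns]
Let $P\in\FD$, $\eps>0$ and $L\in\N$. A family $\cA$ of level $L$ subcubes of $[0,1)^d$ is a \emph{$(P,\eps,L)$-pattern} if there is a probability measure $\theta$ on $\R^d$, called a \emph{model}, such that each $D\in\cA$
\begin{enumerate}
\item satisfies $\theta(D)\ge2^{-(\dim P+\eps)L}$, and
\item contains a point $y\in\spt\theta$ with $\|\la\theta\ra_{y,L}-P\|\le\eps$.
\end{enumerate}
We use the same names for the images of $\cA$ and $\theta$ under the homothety taking $[0,1)^d$ onto another dyadic cube.
\end{definition}

A subfamily of a pattern is a pattern. Call a cube of level $L$ \emph{$\eps$-normal} if $e_L(x)$ is within $\eps$ of Haar measure for all $x$ in its closure.

\begin{lemma}\label{lem:patterns}
Let $P\in\FD$ and $\eps>0$. For all large $L$,
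\begin{enumerate}
\item the level $L$ subcubes of $[0,1)^d$ can be partitioned into at most $\frac13\,2^{(d-\dim P+\eps)L}$ families, each of which is a $(P,\eps,L)$-pattern;
\item some $(P,\eps,L)$-pattern consists of at least $2^{(\dim P-\eps)L}$ cubes, all of them $\eps$-normal.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=\dim P$, and take a measure $\theta$ generating $P$. After translating it and restricting it to an open cube, we may assume that it is a probability measure carried by normal points of $(0,1)^d$. By Theorem \ref{thm:known}(5), $\dim\theta=s$. Hence, for large $L$, the set of $y\in(0,1)^d\cap\spt\theta$ with
\[
\|\la\theta\ra_{y,L}-P\|\le\eps\quad\text{and}\quad|\log\theta(D_L(y))+sL|\le\eps L/2
\]
has measure at least $1/2$. The cubes of level $L$ which meet this set form a pattern $\cA$, and $\#\cA\ge\frac12\,2^{(s-\eps/2)L}$.

We now use the standard random covering argument. Choose $v$ uniformly from $2^{-L}\Z^d\cap(-1,1)^d$. The cubes of $\cA+v$ which lie in $[0,1)^d$ form a pattern, with a translate of $\theta$ as model. A given level $L$ subcube of $[0,1)^d$ belongs to this pattern with probability at least $p=2^{-d(L+1)}\#\cA$. After $M=\lceil dL/p\rceil$ independent choices, the expected number of uncovered cubes is at most $2^{dL}e^{-dL}<1$. So $M$ patterns cover all the cubes, and we can make them disjoint. Since $M\le1+dL\,2^{d+1}2^{(d-s+\eps/2)L}$, this proves (1).

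If $x$ and $x'$ lie in the closure of one cube of level $L$, then $\|e_L(x)-e_L(x')\|\le1/L$. Since Lebesgue almost every point is normal, at least half of the level $L$ subcubes of $[0,1)^d$ are $\eps$-normal when $L$ is large. Thus (2) follows from (1) by the pigeonhole principle.
\end{proof}

\subsection{Splicing patterns}

The next proposition shows that it hardly matters how mass is distributed within the patterns, provided that the resulting masses are small enough.

\begin{proposition}\label{prop:splicing}
Let $0=n_0<n_1<\cdots$ be integers such that $L_k=n_k-n_{k-1}$ satisfies $L_k\to\infty$ and $L_k/n_k\to0$, and let $\eps_k\to0$. Let $\mu$ be a probability measure carried by normal points. Suppose that whenever $D\in\cD_{n_{k-1}}$ and $\mu(D)>0$, the level $n_k$ subcubes of $D$ of positive measure form a $(P_D,\eps_k,L_k)$-pattern, where $P_D\in\FD$. Write $P_k(x)=P_{D_{n_{k-1}}(x)}$, and suppose that
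\begin{equation}\label{eq:small}
\log\mu(D_{n_k}(x))\le-\sum_{i=1}^kL_i\dim P_i(x)+o(n_k)\quad\text{for $\mu$ almost all }x.
\end{equation}
Then, for $\mu$ almost all $x$, the set $\TD(\mu,x)$ is the set of accumulation points of $\frac1{n_k}\sum_{i=1}^kL_iP_i(x)$.
\end{proposition}

\begin{proof}
Let $\theta_D$ be a model for the pattern in $D$. Define $w=1$ on $\cD_0$. If $D\in\cD_{n_{k-1}}$ and $D'\subset D$ has level in $(n_{k-1},n_k]$, put $w(D')=w(D)\theta_D(D')$ when $\mu(D)>0$, and $w(D')=0$ otherwise. This is a weight, since $\theta_D(D)\le1$. For $\mu$ almost all $x$ and $n_{k-1}\le n\le n_k$,
\begin{align*}
\log w(D_n(x))&\ge\log w(D_{n_k}(x))\ge-\sum_{i=1}^kL_i(\dim P_i(x)+\eps_i),\\
\log\mu(D_n(x))&\le\log\mu(D_{n_{k-1}}(x))\le-\sum_{i=1}^kL_i\dim P_i(x)+dL_k+o(n_k).
\end{align*}
Hence $w$ dominates $\mu$.

Fix a typical $x$. For $n_{k-1}\le n<n_k$, let $\beta_n=\theta_{D_{n_{k-1}}(x)}$, and let $y_n$ be the point of $D_{n_k}(x)$ given by the definition of a pattern. Condition \eqref{eq:model} holds if $n_{k-1}+m<n\le n_k-m$, and these $n$ have density one. Thus \eqref{eq:asymptotic} holds. By the choice of $y_n$,
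\[
\Big\|\sum_{n_{k-1}\le n<n_k}\int_n^{n+1}\delta_{(\beta_n)_{y_n,t}}\dd t-L_kP_k(x)\Big\|\le\eps_kL_k.
\]
Therefore $\|\la\mu\ra_{x,n_k}-\frac1{n_k}\sum_{i\le k}L_iP_i(x)\|\to0$, and \eqref{eq:slow} finishes the proof.
\end{proof}

\section{Every Borel family of continua is realized}\label{sec:fields}

Here is the precise form of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:A2}
For a probability measure $\nu$ on $\R^d$, the following are equivalent.
\begin{enumerate}
\item $\dim\nu=d$.
\item For every Borel map $K\colon\R^d\to\cK$ there are a Borel function $\varphi\colon\R^d\to[0,1]$ and a disintegration $\nu=\int_0^1\mu_u\dd u$ into probability measures such that, for almost every $u$, the measure $\mu_u$ is carried by $\varphi^{-1}(u)$ and
\[
\TD(\mu_u,x)=K(x)\quad\text{for $\mu_u$ almost all }x.
\]
\end{enumerate}
\end{theorem}

We deduce it from a slightly stronger statement, whose last part is needed in Section \ref{sec:sets}.

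\begin{proposition}\label{prop:fields}
Let $\nu$ be a probability measure carried by normal points, with $\dim\nu=d$. Let $0\le s<d$, and let $K\colon\R^d\to\cK$ be Borel with $\dim K(x)\ge s$ for all $x$. Then there is a disintegration as in Theorem \ref{thm:A2}(2) such that, in addition,
\begin{equation}\label{eq:density}
\sup_n2^{sn}\mu_u(D_n(x))<\infty\quad\text{for almost all $u$ and $\mu_u$ almost all }x.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:A2}, assuming Proposition \ref{prop:fields}]
If (1) holds, translate $\nu$ and $K$ together and apply the proposition with $s=0$. If (2) holds, take $K\equiv\{P_{\R^d}\}$. By Theorem \ref{thm:known}(5), almost every $\mu_u$ has dimension $d$, and so vanishes on Borel sets of Hausdorff dimension less than $d$. Then so does $\nu$, which means that $\dim\nu=d$.
\end{proof}

\subsection{Itineraries}\label{sec:itineraries}

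We first decide which distribution to use on each block of scales. As in Sigmund's construction \cite{Sigmund}, we travel through a continuum along finer and finer chains. It is important here that the same blocks serve for all continua.

Fix $0\le s<d$. Dimension is affine by \eqref{eq:dim}. Mixing with $P_{\R^d}$ therefore shows that every fractal distribution of dimension at least $s$ is a limit of ones of dimension greater than $s$. For each $j\ge1$ choose
\begin{itemize}
\item a finite set $\Phi_j\subset\{P\in\FD:\dim P>s\}$ such that $\dist(P,\Phi_j)<1/j$ for all $P\in\FD$ with $\dim P\ge s$;
\item a number $0<\kappa_j\le1/j$, nonincreasing in $j$, such that $\dim P\ge s+3\kappa_j$ for all $P\in\Phi_j$;
\item an integer $\ell_j\ge j$ such that Lemma \ref{lem:patterns} holds with $\eps=\kappa_j$ and $L=\ell_j$ for all $P\in\Phi_j$.
\end{itemize}
Put $q_j=2\#\Phi_j$, $\Omega_j=\Phi_j^{q_j}$ and $\Omega=\prod_j\Omega_j$.

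Fix a Borel selection $K\mapsto p(K)\in K$ on $\cK$. A sequence in $\Omega_j$ is a \emph{tour} of $K$ if its consecutive terms are within $2/j$ of each other, its first and last terms are within $1/j$ of $p(K)$, and its set of terms is within Hausdorff distance $1/j$ of $K$.

Every $K\in\cK$ with $\dim K\ge s$ has a tour. Indeed, consider the graph on $\{P\in\Phi_j:\dist(P,K)<1/j\}$ which joins points at distance less than $2/j$. The open balls of radius $1/j$ about the vertices cover $K$, and each of them meets $K$. Since $K$ is connected, so is the graph. A walk around a spanning tree, starting near $p(K)$ and padded with repetitions, is a tour. Let $\omega_j(K)$ be the first tour in some fixed ordering of $\Omega_j$, and put $\omega(K)=(\omega_j(K))_j$. These are Borel functions of $K$.

Let thresholds $M_2,M_3,\ldots$ be given. We divide $[0,\infty)$ into \emph{stages} $[N_j,N_{j+1})$, with $N_1=0$. Stage $j$ consists of $q_j$ consecutive \emph{runs}, and each run consists of one or more \emph{blocks} of length $\ell_j$. Choosing the runs long enough, one after another, we arrange that the right endpoint of each run in stage $j$ is at least $j$ times its left endpoint, and that
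\begin{equation}\label{eq:stages}
N_j\ge\max\{M_j,\,d\ell_j/\kappa_j\}\qquad(j\ge2).
\end{equation}
List the blocks as $[n_{k-1},n_k)$, $k\ge1$. If the $k$th block lies in the $i$th run of stage $j$, put $L_k=\ell_j$ and $\eps_k=\kappa_j$, and for $\omega\in\Omega$ let $P_k(\omega)$ be the $i$th term of $\omega_j$. By \eqref{eq:stages}, $dL_k\le\eps_kn_{k-1}$ for large $k$. In particular, the sequences $(n_k)$ and $(\eps_k)$ are as in Proposition \ref{prop:splicing}.

\begin{lemma}\label{lem:tour}
If $\omega_j=\omega_j(K)$ for all large $j$, then $K$ is the set of accumulation points of $\overline P_k=\frac1{n_k}\sum_{i\le k}L_iP_i(\omega)$.
\end{lemma}

\begin{proof}
Consider a run in stage $j$, with $j$ large, and let $Q$ be its distribution. At the end of the run, $\|\overline P_k-Q\|\le2/j$. Hence every point of $K$ is within $3/j$ of some average from stage $j$.

The distribution $Q'$ of the next run satisfies $\|Q'-Q\|\le2/j$. This holds also if that run opens stage $j+1$, since then $Q$ and $Q'$ are both within $1/j$ of $p(K)$. During that run the averages are convex combinations of $\overline P_k$ and $Q'$. They therefore stay within $2/j$ of $Q$, and within $3/j$ of $K$.
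\end{proof}

\subsection{Proof of Proposition \ref{prop:fields}}

The idea is to split the subcubes of each cube into patterns, and to keep just one pattern, chosen with its conditional probability under $\nu$. As in arithmetic coding, all these choices are read off from a single number $u\in[0,1)$.

\emph{Step 1: the itinerary of a point.} The Borel function $x\mapsto\omega_j(K(x))$ takes finitely many values. For $j\ge2$, we can therefore choose $M_j$, and a function $\gamma_j\colon\R^d\to\Omega_j$ which is constant on the cubes of $\cD_{M_j}$, so that outside a set of $\nu$-measure $2^{-j}$,
\begin{equation}\label{eq:egorov}
\gamma_j(x)=\omega_j(K(x))\quad\text{and}\quad\nu(D_n(x))\le2^{-(d-\kappa_j)n}\ \text{ for all }n\ge M_j.
\end{equation}
Let $\gamma_1$ be constant. By the Borel--Cantelli lemma, $\nu$ almost every $x$ satisfies \eqref{eq:egorov} for all large $j$. Construct the blocks with these thresholds, and put $P_k(x)=P_k((\gamma_j(x))_j)$. Since $N_j\ge M_j$, this depends only on $D=D_{n_{k-1}}(x)$, and we also denote it by $P_D$.

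\emph{Step 2: the disintegration.} Let $D\in\cD_{n_{k-1}}$ with $\nu(D)>0$. We partition its level $n_k$ subcubes of positive $\nu$-measure into at most
\begin{equation}\label{eq:classes}
2^{(d-\dim P_D+\eps_k)L_k}
\end{equation}
nonempty $(P_D,\eps_k,L_k)$-patterns, called \emph{classes}, in such a way that each class is a single cube or has total measure at most $\nu(D)/2$. To do so, start from Lemma \ref{lem:patterns}(1), list the cubes of each pattern, and split the list into a median cube, the cubes before it, and the cubes after it.

Let $\lambda$ be Lebesgue measure on $[0,1)$. We assign a half-open interval $I_D$ to each cube $D$ of positive measure whose level is one of the $n_k$. At level $0$, put $I_D=[0,1)$. Given $I_D$, divide it into intervals $I_\cA$, one for each class $\cA$ in $D$, with
\[
\lambda(I_\cA)=\lambda(I_D)\,\nu\big(\textstyle\bigcup\cA\big)/\nu(D),
\]
and put $I_{D'}=I_\cA$ for all $D'\in\cA$. For $u\in[0,1)$, define
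\[
\mu_u(D)=\frac{\nu(D)}{\lambda(I_D)}\,\mathbf 1_{I_D}(u),
\]
and put $\mu_u(D)=0$ if $\nu(D)=0$. If $u\in I_\cA\subset I_D$, then the level $n_k$ subcubes of $D$ which receive mass are exactly those in $\cA$, and their masses add up to $\mu_u(D)$.

Thus $\mu_u$ defines a probability measure on the space of nested sequences of dyadic cubes, in which $\R^d$ is embedded as a Borel set. It depends in a Borel way on $u$, and $\int_0^1\mu_u\dd u=\nu$. Consequently, any Borel set of full $\nu$-measure has full $\mu_u$-measure for almost all $u$. In particular, almost every $\mu_u$ is a measure on $\R^d$ carried by normal points. We ignore the remaining $u$.

Suppose that $\nu(D_n(x))>0$ for all $n$, and write $I_k(x)=I_{D_{n_k}(x)}$. Either the length of $I_k(x)$ is at least halved infinitely often, or the classes containing $x$ are eventually single cubes. In the second case $\lambda(I_k(x))/\nu(D_{n_k}(x))$ is eventually constant. Since $\nu$ has no atoms, in both cases the closures of the intervals $I_k(x)$ shrink to a point, which we call $\varphi(x)$. Put $\varphi=0$ at all other points. For $\mu_u$ almost all $x$ we have $u\in I_k(x)$ for every $k$, and hence $\varphi(x)=u$.

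\emph{Step 3: the masses.} The $\nu$-average of $\lambda(I_{k-1}(x))/\lambda(I_k(x))$ over a cube $D\in\cD_{n_{k-1}}$ equals the number of classes in $D$. By \eqref{eq:classes},
\[
\lambda(I_k(x))^{-1}\prod_{i=1}^k2^{-(d-\dim P_i(x)+\eps_i)L_i}
\]
is therefore a nonnegative supermartingale for $\nu$, and so is bounded in $k$ almost everywhere. By \eqref{eq:egorov}, almost everywhere we also have $\nu(D_{n_k}(x))\le2^{-(d-\eps_k)n_k}$ for large $k$. Finally, $\eps_kn_k\le\sum_{i\le k}\eps_iL_i$. Hence, for almost all $u$ and $\mu_u$ almost all $x$,
\begin{equation}\label{eq:mass}
\log\mu_u(D_{n_k}(x))=\log\frac{\nu(D_{n_k}(x))}{\lambda(I_k(x))}\le-\sum_{i=1}^kL_i(\dim P_i(x)-2\eps_i)+O_x(1).
\end{equation}
This gives \eqref{eq:small}. Proposition \ref{prop:splicing}, Lemma \ref{lem:tour} and \eqref{eq:egorov} now show that $\TD(\mu_u,x)=K(x)$ for $\mu_u$ almost all $x$.

Since $\dim P_i(x)\ge s+3\eps_i$, the right-hand side of \eqref{eq:mass} is at most $-(s+\eps_k)n_k+O_x(1)$. For large $k$ we have $sL_{k+1}\le\eps_kn_k$, so it is at most $-sn_{k+1}+O_x(1)$. This bounds $2^{sn}\mu_u(D_n(x))$ for $n_k\le n\le n_{k+1}$, and proves \eqref{eq:density}. \qed

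\section{Every fractal distribution is generated by a Hausdorff measure}\label{sec:sets}

By an \emph{$s$-set} we mean a Borel set $E$ with $0<\cH^s(E)<\infty$. We prove Theorem \ref{thm:B} in the following form.

\begin{theorem}\label{thm:B2}
\begin{enumerate}
\item If $E$ is an $s$-set, then $\dim\TD(\cH^s|_E,x)=s$ for $\cH^s$ almost all $x\in E$.
\item Let $0<s<d$, and let $K\colon\R^d\to\cK$ be Borel with $\dim K(x)=s$ for all $x$. Let $A$ be a Borel set with $\nu(A)>0$ for some probability measure $\nu$ of dimension $d$. Then $A$ contains a compact $s$-set $E$ such that $\TD(\cH^s|_E,x)=K(x)$ for $\cH^s$ almost all $x\in E$.
\item Every $P\in\FD$ is generated by $\cH^s|_E$ for some compact $s$-set $E$, where $s=\dim P$.
\end{enumerate}
\end{theorem}

The additional ingredient is a relative of Besicovitch's theorem on subsets of finite measure \cite{Besicovitch}, in which tangent distributions are preserved.

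\begin{proposition}\label{prop:subset}
Let $s>0$, and let $\mu$ be a finite measure carried by normal points. Suppose that at $\mu$ almost every $x$, the lower local dimension of $\mu$ is $s$ and $\sup_n2^{sn}\mu(D_n(x))<\infty$. Then every Borel set of positive $\mu$-measure contains a compact $s$-set $E$ such that $\TD(\cH^s|_E,x)=\TD(\mu,x)$ for $\cH^s$ almost all $x\in E$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:B2}, assuming Proposition \ref{prop:subset}]
(1) The upper $s$-density of $E$ is positive and finite at almost every point of $E$; see \cite[Theorem 6.2]{Mattila}. So the lower local dimension is $s$, and Theorem \ref{thm:known}(5) applies.

(2) After a translation, $\nu$ is carried by normal points. Proposition \ref{prop:fields} gives a measure $\mu=\mu_u$ with $\mu(A)>0$ which satisfies \eqref{eq:density} and $\TD(\mu,x)=K(x)$ almost everywhere. By Theorem \ref{thm:known}(5), its lower local dimension is $s$ almost everywhere. Apply Proposition \ref{prop:subset} to the set $\{x\in A\cap\spt\mu:\TD(\mu,x)=K(x)\}$, which is Borel by Lemma \ref{lem:necessary}.

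(3) For $0<s<d$ this is a case of (2). If $s=0$, then $P=P_{\{0\}}$ by \eqref{eq:dim}, and $E$ can be a point. If $s=d$, then $P=P_{\R^d}$ by Lemma \ref{lem:flat}, and $E$ can be a cube.
\end{proof}

Let $\mu$ be as in the proposition. Call a measure $\sigma$ \emph{admissible} if $\sigma\le C\mu$ for some constant $C$, and $\sigma(D)\le|D|^s$ for all dyadic cubes $D$. The next lemma concentrates an admissible measure on an efficient cover, at a small exponential cost.

\begin{lemma}\label{lem:concentrate}
Let $\sigma$ be admissible, $N\in\N$ and $0<\eps<1$. There is an admissible measure $\sigma'\ll\sigma$ such that
\begin{enumerate}
\item $\sigma'(\R^d)\ge(1-\eps)\sigma(\R^d)$;
\item $\sigma'(D)\le|D|^{-\eps}\sigma(D)$ for all dyadic cubes $D$, and $\sigma'(D)\le\sigma(D)$ for those of level at most $N$;
\item $\spt\sigma'$ is covered by dyadic cubes $D$ of level at least $N$ with $\sum|D|^s\le2^d\sigma(\R^d)$.
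\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma\ll\mu$, the lower local dimension of $\sigma$ is $s$ almost everywhere. As $s>0$, it follows that $\sigma$ almost every point lies in a cube $R$ of some level $n\ge N$ with
\begin{equation}\label{eq:heavy}
2^{-s(n+b)}\le\tfrac\eps3\,\sigma(R),\quad\text{where }b=\lfloor\eps n/d\rfloor.
\end{equation}
Choose finitely many disjoint cubes of this kind which carry all but a fraction $\eps/3$ of $\sigma$. We modify $\sigma$ in each of them separately, so fix one, $R$.

We construct measures $\tau_0,\ldots,\tau_b$ on $R$, and cubes $R=R_0\supset\cdots\supset R_b$ with $R_i\in\cD_{n+i}$. Call a dyadic cube $D\subset R$ \emph{full} for $\tau_i$ if $\tau_i(D)\ge2^{-d}|D|^s$, and let $F_i$ be the union of these cubes. We will have
\begin{equation}\label{eq:induction}
\begin{gathered}
\tau_i(R)=\sigma(R),\qquad\tau_i\le2^{di}\sigma,\qquad\tau_i(R\setminus(F_i\cup R_i))=0,\\
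\tau_i(D)\le|D|^s\quad\text{for all dyadic }D\subset R.
\end{gathered}
\end{equation}
Start with $\tau_0=\sigma|_R$. Given $\tau_i$, let $\zeta=\tau_i|_{R\setminus F_i}$, which is carried by $R_i$. Let $R_{i+1}$ be a child of $R_i$ of largest $\zeta$-measure, and set
\[
\tau_{i+1}=\tau_i|_{F_i}+\frac{\zeta(R_i)}{\zeta(R_{i+1})}\,\zeta|_{R_{i+1}},
\]
omitting the last term if $\zeta=0$. The total mass is unchanged, and $\tau_{i+1}\le2^d\tau_i$. A cube which is full for $\tau_i$ keeps its mass, so $F_i\subset F_{i+1}$. Any other cube satisfies $\tau_{i+1}(D)\le2^d\tau_i(D)<|D|^s$. Hence \eqref{eq:induction} holds for $i+1$.

By \eqref{eq:induction} and \eqref{eq:heavy}, we have $\tau_b(R\setminus F_b)\le|R_b|^s\le\frac\eps3\sigma(R)$. The maximal full cubes for $\tau_b$ partition $F_b$ and satisfy $\sum|D|^s\le2^d\sigma(R)$. Restrict $\tau_b$ to a compact subset of $F_b$ of measure at least $(1-2\eps/3)\sigma(R)$, and let $\sigma'$ be the sum of these restrictions over the chosen cubes $R$. Then (1) and (3) hold, and $\sigma'$ is at most a constant multiple of $\sigma$.

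If a dyadic cube $D$ is not strictly contained in a chosen cube, then $\sigma'(D)\le\sigma(D)\le|D|^s$. This covers all cubes of level at most $N$. If $D$ is contained in a chosen cube $R$, then $\sigma'(D)\le|D|^s$ and $\sigma'(D)\le2^{db}\sigma(D)\le|D|^{-\eps}\sigma(D)$. Thus $\sigma'$ is admissible and (2) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subset}]
Inside the given set, choose a compact set $F$ of normal points, with $\mu(F)>0$, on which $2^{sn}\mu(D_n(x))\le C$ for all $n$. Then $\sigma_0=C^{-1}\mu|_F$ is admissible. Put $m_0=0$. Given $\sigma_{j-1}$, choose $m_j>m_{j-1}$ so large that $\sigma_{j-1}\le2^{2^{-j}m_j}\mu$. Let $\sigma_j$ be obtained from $\sigma_{j-1}$ by Lemma \ref{lem:concentrate}, with $N=m_j$ and $\eps=2^{-j}$.

Let $\sigma$ be the weak limit of a subsequence of $(\sigma_j)$. It is nonzero, since $\prod_j(1-2^{-j})>0$. Its support $E_0$ lies in $F$ and in every $\spt\sigma_j$, so $\cH^s(E_0)<\infty$ by Lemma \ref{lem:concentrate}(3). The set $F$ misses the boundaries of all dyadic cubes, so $\sigma_j(D)\to\sigma(D)$ along the subsequence. Hence $\sigma(D)\le|D|^s$ for all $D$, and $\sigma\ll\cH^s|_{E_0}$. Moreover, if $D\in\cD_n$ and $m_j<n\le m_{j+1}$, then Lemma \ref{lem:concentrate}(2) gives
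\begin{equation}\label{eq:subexp}
\sigma(D)\le\sigma_j(D)\le2^{2^{-j}n}\sigma_{j-1}(D)\le2^{2^{1-j}n}\mu(D).
\end{equation}
Choose a compact $s$-set $E\subset E_0$ on which the density of $\sigma$ with respect to $\cH^s|_{E_0}$ is bounded away from zero. By \eqref{eq:subexp}, $\mu$ dominates $\cH^s|_E$, and Corollary \ref{cor:domination} completes the proof.
\end{proof}

\section{One measure realizes all continua}\label{sec:universal}

This section is devoted to Theorem \ref{thm:C}, whose precise form is as follows.

\begin{theorem}\label{thm:C2}
Write $X(\mu,K)=\{x\in\spt\mu:\TD(\mu,x)=K\}$.
\begin{enumerate}
\item For every measure $\mu$ and every $K\in\cK$, we have $\dimh X(\mu,K)\le\dim K$.
\item There is a probability measure $\mu$ such that, for every $K\in\cK$, the set $X(\mu,K)$ is nonempty and $\dimh X(\mu,K)=\dim K$.
\item Every Borel probability measure $\Lambda$ on $\cK$ is the image of some probability measure $\mu$ under the map $x\mapsto\TD(\mu,x)$.
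\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{lem:upper} below. For the other parts we take mixtures of a family of measures, a device familiar from universal coding. We use Section \ref{sec:itineraries} with $s=0$, and with thresholds so large that
\begin{equation}\label{eq:few}
j^2\,\#\Omega_1\cdots\#\Omega_j\le2^{N_j/j}\qquad(j\ge2).
\end{equation}
For each $j$ and $P\in\Phi_j$, fix a $(P,\kappa_j,\ell_j)$-pattern $\cA_{j,P}$ as in Lemma \ref{lem:patterns}(2).

Given $\omega\in\Omega$, distribute a unit mass on $[0,1)^d$ as follows. If the $k$th block lies in stage $j$, divide the mass of each cube of level $n_{k-1}$ equally among the subcubes in its copy of $\cA_{j,P_k(\omega)}$. If $x$ lies in the closure of a charged cube of level $n_k$, then $e_{n_k}(x)$ is within $\frac1{n_k}\sum_{i\le k}\eps_iL_i$ of Haar measure. So all limit points of the construction are normal, and in particular avoid the boundaries of cubes. We thus obtain a probability measure $\mu_\omega$ with the prescribed masses, which is carried by normal points and satisfies \eqref{eq:small}. By Proposition \ref{prop:splicing} and Lemma \ref{lem:tour},
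\begin{equation}\label{eq:homogeneous}
\TD(\mu_{\omega(K)},x)=K\quad\text{for $\mu_{\omega(K)}$ almost all }x.
\end{equation}

Let $\bP$ be a probability measure on $\Omega$, and put $\mu=\int\mu_\omega\dd\bP(\omega)$. Let $[\omega]_j$ be the set of sequences which agree with $\omega$ in the first $j$ places. If $D$ has level in $(N_j,N_{j+1}]$, then $\mu_\omega(D)$ depends only on $\omega_1,\ldots,\omega_j$, and hence $\mu(D)\ge\bP([\omega]_j)\,\mu_\omega(D)$. Therefore $\mu$ dominates $\mu_\omega$ provided that
\begin{equation}\label{eq:cylinder}
\bP([\omega]_j)\ge2^{-N_j/j}\quad\text{for all large }j.
\end{equation}
By Corollary \ref{cor:domination} and \eqref{eq:homogeneous}, we conclude that $\mu_{\omega(K)}(X(\mu,K))=1$ whenever $\omega(K)$ satisfies \eqref{eq:cylinder}.

For (2), let $\bP$ be the product of the uniform measures on the $\Omega_j$. By \eqref{eq:few}, every $\omega$ satisfies \eqref{eq:cylinder}. The measure $\mu_{\omega(K)}$ has lower local dimension $\dim K$ almost everywhere, by \eqref{eq:homogeneous} and Theorem \ref{thm:known}(5). Hence $\dimh X(\mu,K)\ge\dim K$.

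For (3), let $\bP$ be the image of $\Lambda$ under $K\mapsto\omega(K)$. By \eqref{eq:few}, the $j$th inequality in \eqref{eq:cylinder} fails with probability at most $j^{-2}$. So \eqref{eq:cylinder} holds for $\omega(K)$ for $\Lambda$ almost all $K$. The image of $\mu=\int\mu_{\omega(K)}\dd\Lambda(K)$ under $x\mapsto\TD(\mu,x)$ is therefore $\int\delta_K\dd\Lambda(K)=\Lambda$.
\end{proof}

The upper bound concerns points which need not be typical for $\mu$, so it does not follow from Theorem \ref{thm:known}(5).

\begin{lemma}\label{lem:upper}
Let $\mu$ be a measure and $s\ge0$. Let $X$ be the set of $x\in\spt\mu$ such that $\TD(\mu,x)$ contains a fractal distribution of dimension at most $s$. Then $\dimh X\le s$.
\end{lemma}

\begin{proof}
Fix $M\in\N$. Let $U$ be the open ball of radius $2^{-M-2}$ about the origin, and put
\[
f(\theta)=\min\{dM,-\log\theta(U)\},\qquad\theta\in\cP(B_1).
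\]
This function is bounded and upper semicontinuous. By \eqref{eq:dim} with $r=2^{-M-3}$, we have $\int f\dd P\le(M+3)\dim P$ for $P\in\FD$. Hence, by \eqref{eq:slow}, each $x\in X$ satisfies
\begin{equation}\label{eq:often}
\int f\dd\la\mu\ra_{x,kM}\le(M+3)s+1\quad\text{for infinitely many }k.
\end{equation}

Write $3D$ for the union of a dyadic cube $D$ and its $3^d-1$ neighbours. If $D'\in\cD_{n+M}$ lies in $D\in\cD_n$, let
\[
p(D')=\frac12\Big(3^{-d}\,\frac{\mu(3D')}{\mu(3D)}+2^{-dM}\Big),
\]
where $0/0=0$. For fixed $D$ these numbers add up to at most $1$. Let $x\in\spt\mu$, $n\ge2$ and $n-2\le t\le n-1$. Then $3D_n(x)\subset B(x,2^{-t})$ and $x+2^{-t}U\subset3D_{n+M}(x)$. Thus, with $C=1+d\log3$,
\begin{equation}\label{eq:transition}
-\log p(D_{n+M}(x))\le C+f(\mu_{x,t}).
\end{equation}

Define $W=1$ on cubes of levels $2,\ldots,M+1$, and recursively $W(D')=W(D)p(D')$ for $D$ and $D'$ as above with $n\ge2$. The sum of $W$ over the level $n$ subcubes of a cube in $\cD_0$ is at most $2^{d(M+1)}$. If $x$ and $k$ are as in \eqref{eq:often}, then \eqref{eq:transition} gives
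\[
-\sum_{n=kM+2}^{kM+M+1}\log W(D_n(x))=-\sum_{n=2}^{kM+1}\log p(D_{n+M}(x))\le kM^2s',
\]
where $s'=(C+1+(M+3)s)/M$. One of the $M$ terms $-\log W(D_n(x))$ on the left is then at most $kMs'\le ns'$.

So each point of $X$ lies in infinitely many cubes with $W(D)\ge|D|^{s'}$. A cube in $\cD_0$ contains at most $2^{d(M+1)}2^{ns'}$ such cubes of level $n$. Hence $\dimh X\le s'$, and it remains to let $M\to\infty$.
\end{proof}

\section{Tangent distributions at every point}\label{sec:everywhere}

The measure $\cH^k|_V$ has $P_V$ as its only tangent distribution at each point of $V$. The following local version of Theorem \ref{thm:D} shows that nothing else can happen. In particular, if $\mu$ generates a distribution $P$ which is not flat, then the points where $\TD(\mu,x)\ne\{P\}$ are dense in $\spt\mu$.

\begin{theorem}\label{thm:D2}
Let $\mu$ be a measure and $U$ an open set meeting $\spt\mu$. If there is a set $K$ such that $\TD(\mu,x)=K$ for every $x\in U\cap\spt\mu$, then $K=\{P_V\}$ for some linear subspace $V$.
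\end{theorem}

\begin{proof}
Since $\mu(U)>0$, Lemma \ref{lem:necessary} gives $K\in\cK$. Say that $K$ \emph{lives on} a closed set if, for every $P\in K$, $P$ almost every measure is supported on that set. Let $V$ be a linear subspace of least dimension on which $K$ lives. Put $k=\dim V$, and let $\pi$ be the orthogonal projection onto $V$.

After a translation, $0\in U\cap\spt\mu$. Let $B\subset U$ be a closed Euclidean ball of radius $r$ about $0$, and put $X=B\cap\spt\mu$. We claim that $\pi(X)$ contains every $v\in V$ of Euclidean length less than $r/2$.

Suppose that such a $v$ is not in $\pi(X)$. Let $x$ be a point of $X$ nearest to $v$ in the Euclidean metric, and put $\xi=x-v$. Then $\pi\xi\ne0$. Since $0\in X$, the length of $\xi$ is less than $r/2$. The open Euclidean ball about $v$ with $x$ on its boundary therefore lies in $B$, and so misses $\spt\mu$. It follows that every accumulation point of $\mu_{x,t}$, as $t\to\infty$, is supported on the half-space $\{z:z\cdot\xi\ge0\}$. Hence $K=\TD(\mu,x)$ lives on this half-space. By Lemma \ref{lem:halfspace} below, it lives on $\xi^\perp$, and thus on $V\cap\xi^\perp$. This is a proper subspace of $V$, because $\pi\xi\ne0$. The contradiction proves the claim.

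The claim gives $\dimh X\ge k$. Each $P\in K$ is a tangent distribution at every point of $X$, so $\dim P\ge k$ by Lemma \ref{lem:upper}. By Lemma \ref{lem:flat}, $P=P_V$.
\end{proof}

\begin{lemma}\label{lem:halfspace}
Let $P\in\FD$, $\xi\ne0$ and $H=\{z:z\cdot\xi\ge0\}$. If $P$ almost every measure is supported on $H$, then $P$ almost every measure is supported on $\xi^\perp$.
\end{lemma}

\begin{proof}
We have $\theta(B_1\setminus H)=0$ for $\widehat P$ almost all $\theta$. By scale invariance the same holds with $B(0,2^n)$ in place of $B_1$, for every $n$. So $\spt\theta\subset H$ almost surely. By the quasi-Palm property, $\spt\theta-z\subset H$ for $\widehat P$ almost all $\theta$ and $\theta$ almost all $z$. Since $0\in\spt\theta$, both $z$ and $-z$ then lie in $H$, that is, $z\in\xi^\perp$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKPW} B.~B\'ar\'any, A.~K\"aenm\"aki, A.~Py\"or\"al\"a, and M.~Wu. Scaling limits of self-conformal measures. arXiv:2308.11399.

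\bibitem{Besicovitch} A.~S. Besicovitch. On existence of subsets of finite measure of sets of infinite measure. \emph{Indag. Math.} 14 (1952), 339--344.

\bibitem{Colebrook} C.~M. Colebrook. The Hausdorff dimension of certain sets of nonnormal numbers. \emph{Michigan Math. J.} 17 (1970), 103--116.

\bibitem{Furstenberg} H.~Furstenberg. Ergodic fractal measures and dimension conservation. \emph{Ergodic Theory Dynam. Systems} 28 (2008), 405--422.

\bibitem{Gavish} M.~Gavish. Measures with uniform scaling scenery. \emph{Ergodic Theory Dynam. Systems} 31 (2011), 33--48.

\bibitem{Hochman} M.~Hochman. Dynamics on fractals and fractal distributions. arXiv:1008.3731.

\bibitem{HS12} M.~Hochman and P.~Shmerkin. Local entropy averages and projections of fractal measures. \emph{Ann. of Math. (2)} 175 (2012), 1001--1059.

\bibitem{HS15} M.~Hochman and P.~Shmerkin. Equidistribution from fractal measures. \emph{Invent. Math.} 202 (2015), 427--479.

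\bibitem{KSS} A.~K\"aenm\"aki, T.~Sahlsten, and P.~Shmerkin. Structure of distributions generated by the scenery flow. \emph{J. Lond. Math. Soc. (2)} 91 (2015), 464--494. arXiv:1312.2567.

\bibitem{KSS2} A.~K\"aenm\"aki, T.~Sahlsten, and P.~Shmerkin. Dynamics of the scenery flow and geometry of measures. \emph{Proc. Lond. Math. Soc. (3)} 110 (2015), 1248--1280. arXiv:1401.0231.

\bibitem{Mattila} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{MP} P.~M\"orters and D.~Preiss. Tangent measure distributions of fractal measures. \emph{Math. Ann.} 312 (1998), 53--93.

\bibitem{PS} C.-E. Pfister and W.~G. Sullivan. On the topological entropy of saturated sets. \emph{Ergodic Theory Dynam. Systems} 27 (2007), 929--956.

\bibitem{Sigmund} K.~Sigmund. On dynamical systems with the specification property. \emph{Trans. Amer. Math. Soc.} 190 (1974), 285--299.

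\end{thebibliography}

\end{document}
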